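# Harnack inequality, measure data and large time behaviour for relativistic heat diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Li–Yau inequality for the relativistic heat equation and for its transparent media limit, in every dimension. It gives a Harnack inequality on light cones, and it shows that every nonnegative solution of finite mass is immediately bounded and of bounded variation in space and time. We then solve the Cauchy problem for every finite nonnegative measure. The solution is unique for rectifiable measures of any dimension and for all measures on the line; in particular there is a unique fundamental solution. Finally, we determine the large time behaviour. Solutions of the relativistic heat equation approach those of the heat equation at a universal rate, and their exponential decay is computed exactly, up to the light cone.

## 1. Introduction

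The subject of this paper is the Cauchy problem

$$
\begin{cases}
u_t=\operatorname{div}\Big(\dfrac{u\,Du}{\sqrt{\kappa^2u^2+|Du|^2}}\Big)&\text{in }\mathbb R^N\times(0,\infty),\\[2mm]
u(0)=\mu&\text{in }\mathbb R^N,
\end{cases}\tag{1.1}
$$

where $N\ge1$, $\kappa\ge0$, and $\mu$ is a nonnegative $L^1$ function or a finite nonnegative measure. The speed of light is normalized to $1$, and $1/\kappa$ is the kinematic viscosity.

For $\kappa>0$ this is the relativistic heat equation of Rosenau [22]. Brenier [11] derived it from optimal transport with the cost $1-\sqrt{1-|\xi|^2}$. For $\kappa=0$ it is Wilson's equation for radiation in transparent media [21],

$$u_t=\operatorname{div}\Big(u\,\frac{Du}{|Du|}\Big).\tag{1.2}$$

The stationary version of (1.2) was studied in [8] for data in $L^N$. Balducci and Segura de León [9] recently treated data in $L^1$, for which bounded solutions cannot be expected. Here we ask what becomes of rough data under the evolution itself.

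The following results on (1.1) are known; see the survey [12].

- For $0\le\mu\in L^1\cap L^\infty$ there is a unique entropy solution [2, 5]. Discontinuous fronts occur and travel at the speed of light [4].
- Under additional assumptions on the datum, $u_t$ is a Radon measure [3]. Such regularity is needed in the description of jumps in [16].
- Smoothness inside the support is known for log-concave data [3] and for certain one-dimensional data [13, 14].
- Solutions converge to those of the heat equation as the speed of light tends to infinity [15].

We know of no published Harnack inequality for (1.1), nor of a smoothing effect for $L^1$ data, a theory for measure data, or a description of the large time behaviour of general solutions.

Two obstacles explain this. First, the operator is homogeneous of degree one, which is exactly the case where the argument of Bénilan and Crandall [10] gives nothing. Second, the method of Aronson–Bénilan [6] and Li–Yau [20] estimates the divergence $Q$ of the velocity field, and here $Q$ has no good equation. For $N=\kappa=1$ and $w=\log u$, the linearized operator applied to $Q$ gives $\frac{2-w_x^2}{1+w_x^2}Q^2$, which has the wrong sign for large gradients.

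The bad sign comes from the first order term in the equation for $w$, which is a nonconvex function of $\nabla w$. We replace that term by a convex minorant, chosen so that its Hessian is the diffusion matrix. The outcome is

$$u_t\ \ge\ \sqrt{\kappa^2u^2+|Du|^2}-\kappa u-\frac Nt\,u.\tag{1.3}$$

The constant $N$ is optimal, and (1.3) remains meaningful across jumps. Integrating it along segments, as in [7, 20], gives a Harnack inequality in which Brenier's cost appears. For $\kappa=0$, (1.3) is a formal limit of the estimate of Esteban and Vázquez [17] for doubly nonlinear equations. For $\kappa>0$ there is no such homogeneity to rely on. Recent Li–Yau estimates for other nonlinear equations can be found in [18, 23].

With (1.3) we build a theory for measure data and find the asymptotic behaviour of all solutions. One question is not settled: for $N\ge2$ we prove uniqueness only for measures with flat tangents, a class that contains all rectifiable measures.

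The plan is the following.

- Section 2: notation and the results we quote.
- Section 3: the notion of solution and the main results.
- Section 4: the Li–Yau and Harnack inequalities.
- Section 5: measure data.
- Section 6: large time behaviour.

## 2. Preliminaries

### 2.1. Notation

We write $\omega_k$ for the volume of the unit ball of $\mathbb R^k$, with $\omega_0=1$, and $\langle x\rangle=\sqrt{1+|x|^2}$. For a closed set $E$, let $E^h=\{\operatorname{dist}(\cdot,E)\le h\}$. The norm of $L^q(\mathbb R^N)$ is $\|\cdot\|_q$. Unless otherwise stated, $C$ depends only on $N$. We set

$$g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad \beta_t=\frac{\chi_{B_t}}{\omega_Nt^N}.$$

The symbol $D$ denotes the spatial gradient. The expression $\sqrt{\kappa^2u^2+|Du|^2}$ stands for the total variation of the vector measure $(\kappa u,Du)$, and it is lower semicontinuous under $L^1_{\rm loc}$ convergence.

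We also need the function

$$I(\xi)=\max_{|p|\le1}\Big\{\xi\cdot p-\frac{|p|^2}{\sqrt{1+|p|^2}}\Big\},$$

which is radial, nonnegative and $1$-Lipschitz. Let $\varphi=\frac{1+\sqrt5}2$. The derivative of $r^2/\sqrt{1+r^2}$ is at least $1$ exactly when $r^4+r^2\ge1$, that is, when $r\ge\varphi^{-1/2}$. Hence, for $|\xi|\le1$, the maximum above equals the supremum over all $p\in\mathbb R^N$. Moreover,

$$I(\xi)=\varphi^{-1/2}-\varphi^{-3/2}=\varphi^{-5/2}\qquad\text{if }|\xi|=1.\tag{2.1}$$

The maximum principle is used in the following form, which is proved by comparison with $\varepsilon e^{Kt}\langle x\rangle$.

**Lemma 2.1.** *Let $\mathcal L=\partial_t-a:D^2-c\cdot\nabla$ have bounded coefficients, with $a\ge0$. Let $\phi$ be smooth and bounded above in $\mathbb R^N\times[s,T]$. If $\phi(s)\le0$ and $\mathcal L\phi\le0$ on $\{\phi>0\}$, then $\phi\le0$.*

### 2.2. The semigroup of entropy solutions

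We refer to [2, 5] for the definition of entropy solution. Its inequalities come from multiplying the equation by functions of $u$. They hold as equalities for smooth positive solutions that decay exponentially together with their derivatives. Apart from this, we only use the next result.

**Theorem 2.2** ([2] for $\kappa>0$, [5] for $\kappa=0$). *For $0\le f\in L^1\cap L^\infty$, problem (1.1) has a unique entropy solution $S_\kappa(t)f\in C([0,\infty);L^1)$. The maps $S_\kappa(t)$ form a semigroup of $L^1$-contractions. As $\kappa\to0$, $S_\kappa(\cdot)f\to S_0(\cdot)f$ in $C([0,T];L^1)$ for every $T$.*

By density, $S_\kappa$ extends to the cone $L^1_+$ of nonnegative integrable functions. The scaling of the equation is

$$u\ \text{ solves (1.1) with parameter }\kappa\ \Longrightarrow\ \lambda u(y+rx,rt)\ \text{ solves it with parameter }r\kappa.\tag{2.2}$$

### 2.3. Flat measures

We call a finite nonnegative measure $\mu$ *flat* if, for $\mu$-a.e. $y$, there are $k\in\{0,\dots,N\}$ and a $k$-dimensional subspace $V$ such that

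$$\frac{\omega_k\,\mu(y+r\,\cdot)}{\mu(B_r(y))}\ \rightharpoonup\ \mathcal H^k\llcorner V\qquad\text{as }r\to0,\tag{2.3}$$

against compactly supported continuous functions.

Every finite measure $\sum_{k=0}^N\theta_k\,\mathcal H^k\llcorner\Sigma_k$, with $\Sigma_k$ countably $\mathcal H^k$-rectifiable, is flat. Indeed, each summand is flat by [1, Theorem 2.83]. The summands are mutually singular, so Besicovitch's differentiation theorem applies. This class includes arbitrary sums of $L^1$ functions and of masses carried by points, curves and surfaces.

## 3. Statement of main results

**Definition 3.1.** A *solution* is a function $u\in C((0,\infty);L^1_+)$ such that $u(t)=S_\kappa(t-s)u(s)$ for all $0<s<t$. It has *initial trace* $\mu$ if $\int u(t)\zeta\to\int\zeta\,d\mu$ as $t\to0$, for every bounded continuous $\zeta$.

**Remark 3.2.** The definition covers $S_\kappa(t)f$ for every $f\in L^1_+$. The mass $M=\int u(t)$ of a solution is constant. By the next theorem, $u(s)$ is bounded for every $s>0$, so $u$ is an entropy solution in the usual sense from every positive time on.

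**Theorem 3.3.** *Let $\kappa\ge0$ and let $u$ be a solution of mass $M$.*

*(i) $u\in BV_{\rm loc}(\mathbb R^N\times(0,\infty))$, and (1.3) holds in the sense of measures.*

*(ii) There is a representative of $u$ such that, whenever $0<s<t$ and $|x-y|\le t-s$,*

$$u(x,s)\le u(y,t)\Big(\frac ts\Big)^{N}\exp\Big(\kappa(t-s)-\kappa\sqrt{(t-s)^2-|x-y|^2}\Big).\tag{3.1}$$

*(iii) For all $t,h>0$,*

$$\|u(t)\|_\infty\le CM\max\{t^{-N},(\kappa/t)^{N/2}\},$$

$$\int|Du(t)|\le\Big(\kappa+\frac Nt\Big)M,\qquad \|u(t+h)-u(t)\|_1\le\frac{2NMh}{t}.$$

*If $\kappa=0$, then $\|u(t)\|_\infty\le M/(\omega_Nt^N)$.*

Pointwise statements below refer to the representative in (ii).

**Theorem 3.4.** *Let $\kappa\ge0$.*

*(i) Every solution has an initial trace, and every finite nonnegative measure $\mu$ is the initial trace of a solution.*

*(ii) Such a solution is positive where $\operatorname{dist}(x,\operatorname{supp}\mu)<t$ and vanishes where $\operatorname{dist}(x,\operatorname{supp}\mu)>t$.*

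*(iii) If $\mu$ is flat, or if $N=1$, the solution is unique.*

*(iv) The unique solution $\Gamma$ with trace $\delta_0$ satisfies $\Gamma(\cdot,t)\ge e^{-\kappa t}\beta_t$ in $B_t$. Thus it jumps across the light cone at all times. For $\kappa=0$, $\Gamma(\cdot,t)=\beta_t$ a.e.*

**Theorem 3.5.** *Let $u$ be a solution with initial trace $\mu$ and mass $M>0$.*

*(i) If $\kappa>0$, then*

$$\|u(t)-g_{t/\kappa}*\mu\|_1\le\frac{CM}{\sqrt{\kappa t}}\qquad\text{for all }t>0,\tag{3.2}$$

*and $t^{N/2}\|u(t)-Mg_{t/\kappa}\|_\infty\to0$ as $t\to\infty$.*

*(ii) If $\kappa=0$, then $\|u(t)-M\beta_t\|_1\to0$ as $t\to\infty$. When $\operatorname{supp}\mu\subset\overline B_R$, this norm is at most $2M\big((1+R/t)^N-1\big)$.*

*(iii) Let $\kappa>0$, let $\mu$ have compact support and let $\varepsilon>0$. As $t\to\infty$,*

$$\log u(x,t)=-\kappa t\,I(x/t)+O\big(\sqrt{t\log t}\,\big),\tag{3.3}$$

*uniformly for $\operatorname{dist}(x,\operatorname{supp}\mu)\le t-\varepsilon$. For $u=\Gamma$, (3.3) is uniform in $|x|<t$. In particular, by (2.1), the height of the front of $\Gamma$ is $\exp\big(-\varphi^{-5/2}\kappa t+o(t)\big)$.*

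**Remark 3.6.** For $\kappa=0$, the function $\Gamma$ gives equality in (1.3) and in the $L^\infty$ bound. For $\kappa>0$ the constant $N$ in (1.3) is also optimal. A smaller constant $N'$ would give $\|\Gamma(t)\|_\infty=O(t^{-N'})$ as $t\to0$, contradicting Theorem 3.4(iv).

With speed of light $c$ and viscosity $\nu$, the right-hand side of (3.2) reads $CM\sqrt{\nu/(c^2t)}$. So (3.2) also gives a rate for the limit $c\to\infty$ of [15], uniformly over all data of a given mass.

## 4. Proof of the Li–Yau and Harnack inequalities

### 4.1. Approximating problems

Let $\kappa>0$ and let $u=e^w$ be smooth. We put $p=\nabla w$ and

$$W=\sqrt{\kappa^2+|p|^2},\qquad b=\nabla_pW=\frac pW,\qquad A=D^2_pW=\frac{\mathrm{Id}-b\otimes b}{W},\qquad H=b\cdot p=W-\frac{\kappa^2}W.$$

The equation is $u_t=\operatorname{div}(ub)$. Equivalently,

$$w_t=Q+H(\nabla w),\qquad Q=\operatorname{div}b=A:D^2w.\tag{4.1}$$

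A *regular datum* is a function $f=\phi+\varepsilon e^{-\langle x\rangle}$ with $0\le\phi\in C_c^\infty$ and $\varepsilon>0$. These data are dense in $L^1_+$.

**Lemma 4.1.** *If $\kappa>0$ and $f$ is a regular datum, then $S_\kappa(t)f=e^w$, where $w+\langle x\rangle$ is smooth and bounded, with all its derivatives, in every strip $\mathbb R^N\times[0,T]$.*

*Proof.* Let $\Lambda=\|\nabla\log f\|_\infty$. Modify $b$ and $H$ for $|p|>2\Lambda$ so that (4.1) becomes uniformly parabolic and $H$ has bounded derivatives. The datum $\log f+\langle x\rangle$ is smooth and bounded with all its derivatives. The classical theory [19, Chapter V] therefore gives a solution of the modified equation with the stated bounds.

By Lemma 2.1, applied to the directional derivatives of $w$, we have $|\nabla w|\le\Lambda$. Hence $w$ solves (4.1). Then $e^w$ is an entropy solution, and it equals $S_\kappa(t)f$ by uniqueness. ∎

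We call these *regular solutions*. They decay exponentially with all their derivatives, which justifies every integration by parts below. In particular they conserve mass, and so does $S_\kappa$.

**Lemma 4.2.** *Let $u$ be a solution with parameter $\kappa\ge0$. There are regular solutions $u_n$, with parameters $\kappa_n\to\kappa$, and times $s_n\to0$ such that*

$$\|u_n(0)-u(s_n)\|_1+\sup_{1/n\le t\le n}\|u_n(t)-u(t)\|_1\le2^{-n}.$$

*If $\kappa>0$, one can take $\kappa_n=\kappa$.*

*Proof.* Choose $s_n$ so small that $u(t+s_n)$ is close to $u(t)$ on $[1/n,n]$. Choose a regular datum close to $u(s_n)$ and use the contraction property. If $\kappa=0$, finally choose $\kappa_n$ small, by Theorem 2.2. ∎

For every $t>0$ we then have $u_n(t)\to u(t)$ a.e. We take $u=\liminf_nu_n$ as the representative of $u$.

**Lemma 4.3.** *Every solution has an initial trace $\mu$. For $t>0$, every bounded Lipschitz function $\zeta$ and every closed set $E$,*

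$$\Big|\int u(t)\zeta-\int\zeta\,d\mu\Big|\le Mt\|\nabla\zeta\|_\infty,\qquad\int_Eu(t)\le\mu(E^t),\qquad\mu(E)\le\int_{E^t}u(t).\tag{4.2}$$

*Proof.* Since $|b|\le1$, regular solutions satisfy

$$\Big|\Big[\int u\zeta\Big]_s^t-\int_s^t\!\!\int u\,\partial_\tau\zeta\Big|\le\int_s^t\!\!\int u|\nabla\zeta|$$

for bounded Lipschitz $\zeta(x,\tau)$. By Lemma 4.2, so do all solutions.

Take $\zeta=\big(1-\varepsilon^{-1}(\operatorname{dist}(x,E)-\rho(\tau))_+\big)_+$, first with $\rho=t-\tau$ and then with $\rho=\tau$. The second choice, with $E$ the complement of a large ball, shows that $\{u(s)\}_{s\le1}$ is tight. Test functions independent of time then give the trace and the first inequality. Letting $s\to0$ and then $\varepsilon\to0$ in the two choices gives the other two. ∎

### 4.2. The main estimate

Let $u=e^w$ be a regular solution. The linearization of (4.1) is

$$L\phi=\phi_t-\operatorname{div}(A\nabla\phi)-\nabla_pH\cdot\nabla\phi,\qquad\nabla_pH=b+Ap.$$

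Its coefficients are bounded in strips. Differentiating (4.1) gives $Lw_t=0$ and $L\partial_iw=0$. Therefore, for every smooth function $G$ of $p$,

$$L\big(G(\nabla w)\big)=-\operatorname{tr}\big(D^2_pG\,D^2w\,A\,D^2w\big).$$

Consider the symmetric matrix $X=A^{1/2}D^2w\,A^{1/2}$. Its trace is $Q$. Since $D^2_pW=A$, we obtain

$$LW=-|X|^2,\qquad Q^2\le N|X|^2.\tag{4.3}$$

**Lemma 4.4.** *For $0<\theta\le1$ and $|\xi|\le1$, every regular solution satisfies*

$$w_t\ge\theta(W-\kappa)+(1-\theta)\big(\xi\cdot\nabla w-\kappa I(\xi)\big)-\frac N{\theta t}.\tag{4.4}$$

*Proof.* Let $G(p)=\theta(W-\kappa)+(1-\theta)(\xi\cdot p-\kappa I(\xi))$. We have $W-\kappa\le H$ because $W\ge\kappa$. We also have $\xi\cdot p-\kappa I(\xi)\le H$, by the definition of $I$ applied to $p/\kappa$. Thus $G\le H$, and $Z=w_t-G(\nabla w)$ satisfies $Z\ge Q$ by (4.1).

Since $D_p^2G=\theta A$, (4.3) gives $LZ=\theta|X|^2\ge\theta Q^2/N$. Consequently

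$$LZ\ge\frac\theta NZ^2\qquad\text{on }\{Z<0\}.$$

Let $\phi=-Z-N/(\theta t)$. This function is negative for small $t$, because $Z$ is bounded. On $\{\phi>0\}$,

$$L\phi\le-\frac\theta NZ^2+\frac N{\theta t^2}<0.$$

Lemma 2.1 yields $\phi\le0$. ∎

**Remark 4.5.** For $\theta=1$ the proof only uses convexity. Consider the flux $u\,\nabla\Phi(\nabla\log u)$, where $\Phi$ is smooth, $D^2\Phi>0$ and $\Phi(0)=0$. Then $\Phi(p)\le p\cdot\nabla\Phi(p)$, and the same argument gives $w_t\ge\Phi(\nabla w)-N/t$ for regular solutions. This covers other flux limiters as well.

**Corollary 4.6.** *Let $u$ be any solution and $0<\theta\le1$. Let $0<s<t$, and suppose that $\xi=\frac{x-y}{t-s}$ satisfies $|\xi|\le1$. Then*

$$u(x,s)\le u(y,t)\Big(\frac ts\Big)^{N/\theta}\exp\Big(\kappa(t-s)\Big[\theta\big(1-\sqrt{1-|\xi|^2}\big)+(1-\theta)I(\xi)\Big]\Big).\tag{4.5}$$

*Proof.* Suppose first that $u$ is regular. By the Cauchy–Schwarz inequality, $W-\xi\cdot p\ge\kappa\sqrt{1-|\xi|^2}$. So (4.4) gives

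$$\frac d{d\tau}w\big(x-(\tau-s)\xi,\tau\big)\ge-\kappa\theta\big(1-\sqrt{1-|\xi|^2}\big)-\kappa(1-\theta)I(\xi)-\frac N{\theta\tau}.$$

Integrate over $(s,t)$. For a general solution, take the lower limit along the sequence of Lemma 4.2. ∎

### 4.3. End of proof of Theorem 3.3

Part (ii) is (4.5) with $\theta=1$.

Multiplying (4.4) with $\theta=1$ by $u$ gives (1.3) for regular solutions. For them $\int u_t=0$, so

$$\int u\,(W-\kappa)\le\frac{NM}t.\tag{4.6}$$

This implies $\int|\nabla u|\le(\kappa+N/t)M$. Moreover $u_t\ge-Nu/t$, whence $\|u_t\|_1=2\int(u_t)_-\le2NM/t$. These bounds and (1.3) pass to the limit in Lemma 4.2 by lower semicontinuity. This proves (i) and the two integral estimates in (iii).

Now let $0<\rho\le h$. Average (3.1) over $B_\rho(x)$ and use $h-\sqrt{h^2-\rho^2}\le\rho^2/h$. We get

$$u(x,t)\le\Big(1+\frac ht\Big)^N\frac{e^{\kappa\rho^2/h}}{\omega_N\rho^N}\int_{B_\rho(x)}u(t+h).\tag{4.7}$$

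The choice $h=t$, $\rho=\min\{t,\sqrt{t/\kappa}\}$ gives the $L^\infty$ bound. For $\kappa=0$, take $\rho=h\to\infty$ to obtain the sharp constant. ∎

## 5. Measure data

### 5.1. Existence and pointwise bounds

*Proof of Theorem 3.4(i).* Traces exist by Lemma 4.3. Given $\mu$, let $f_j$ be its mollifications and let $u_j=S_\kappa(\cdot)f_j$.

By Theorem 3.3(iii), on compact subintervals of $(0,\infty)$ the $u_j$ are uniformly bounded in $BV(\mathbb R^N)$ and uniformly Lipschitz with values in $L^1$. By (4.2) they are tight. Hence a subsequence converges in $C_{\rm loc}((0,\infty);L^1)$. The limit is a solution, because $S_\kappa$ is a contraction. Its trace is $\mu$, by the first inequality in (4.2). ∎

*Proof of Theorem 3.4(ii).* Suppose that $\operatorname{dist}(x,\operatorname{supp}\mu)>t$. Then (4.2) and (4.7), with $\rho=h$ small, give $u(x,t)=0$.

Suppose instead that $|x-z|<t$, and set $s=(t-|x-z|)/3$. The set $B_{2s}(z)\times\{s\}$ lies in the backward light cone of $(x,t)$. Averaging (3.1) over it and using (4.2), we find

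$$u(x,t)\ge\frac{e^{-\kappa t}}{2^N\omega_Nt^N}\,\mu(B_s(z)).\tag{5.1}$$

This is positive when $z\in\operatorname{supp}\mu$. ∎

We record two further estimates. From (4.7) with $\rho=h=t$ and from (4.2),

$$u(x,t)\le Ce^{\kappa t}\,t^{-N}\mu\big(\overline B_{3t}(x)\big).\tag{5.2}$$

Next, regular solutions satisfy

$$\partial_t(u^2)=\operatorname{div}(2u^2b)-2u\,b\cdot\nabla u,\qquad b\cdot\nabla u=uH\ge|\nabla u|-\kappa u.$$

The $u_n$ of Lemma 4.2 are uniformly bounded for $t$ away from $0$. So every solution satisfies

$$\iint\zeta\,|D(u^2)|\le\iint u^2\big(\zeta_t+2|\nabla\zeta|+2\kappa\zeta\big)\qquad\text{for }0\le\zeta\in C^1_c(\mathbb R^N\times(0,\infty)).\tag{5.3}$$

### 5.2. Uniqueness for flat measures

The $L^1$-contraction does not give uniqueness directly, since the trace is attained only weakly. We show that near a flat point every solution is close in $L^1$, at most small scales, to one explicit profile.

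Let $V$ be a $k$-dimensional subspace and $n=N-k$. Write $x=(x',x'')\in V\times V^\perp$, and set

$$\bar v(x,t)=\frac{\chi_{\{|x''|<t\}}}{\omega_nt^n}.$$

For $0<a<b$, let $\mathcal A_a^b F=\frac1{\log(b/a)}\int_a^bF(t)\frac{dt}t$ denote the logarithmic average of $F$.

**Lemma 5.1.** *For every $\varepsilon\in(0,\frac14)$ there is $\delta\in(0,\varepsilon)$, depending only on $N$ and $\varepsilon$, with the following property. Let $v_j$ be solutions with parameters $\kappa_j\to0$ and traces $\mu_j\rightharpoonup\mathcal H^k\llcorner V$. Then*

$$\limsup_{j\to\infty}\ \mathcal A_\delta^\varepsilon\Big(\int_{B_1}|v_j-\bar v|\,dx\Big)\le C\varepsilon.$$

*Proof.* **Step 1: the limit.** By (5.2), the $v_j$ are locally uniformly bounded in $\mathbb R^N\times(0,\infty)$. By (1.3), the measures $\partial_tv_j+(\kappa_j+N/t)v_j$ are nonnegative and dominate $|Dv_j|$. Testing them with cut-off functions shows that $v_j$ is bounded in $BV_{\rm loc}$.

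It is enough to prove the bound for every $L^1_{\rm loc}$ limit $v$ of a subsequence. Such a limit satisfies (5.3) with $\kappa=0$. By (4.2) and (5.2), for a.e. $t$,

$$v=0\ \text{ for }|x''|>t,\qquad v\le Ct^{-n},\qquad(\ell-2t)^k\le\int_{P\times V^\perp}v(t)\le(\ell+2t)^k.\tag{5.4}$$

Here $P\subset V$ is any cube of side $\ell>2t$, or $P=\{0\}$ if $k=0$.

**Step 2: a dissipation bound.** Let $\eta(x')\ge0$ be a cut-off function equal to $1$ on $[-2,2]^k$. Use (5.3) with $\zeta=t^n\psi(t)\eta(x')$, where $0\le\psi\in C^1_c(0,2)$. This is allowed because $v$ vanishes for $|x''|>t$. For a.e. $t$,

$$n\int\eta\,v^2=-\int\eta\,x''\cdot D(v^2)\le\int\eta\,|x''|\,|D(v^2)|.$$

Also, $t^n\int v^2(\eta+|\nabla\eta|)\le C$ by (5.4). Therefore

$$\iint\psi\,t^n\eta\Big(1-\frac{|x''|}t\Big)|D(v^2)|\le C\int(|\psi'|+\psi)\,dt.$$

The measure on the left is nonnegative, since $|D(v^2)|$ is concentrated on $\{|x''|\le t\}$. Letting $\psi$ approximate $\chi_{(0,1)}$, we obtain

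$$\int_0^1\mathcal D(t)\frac{dt}t\le C,\qquad\text{where}\quad\mathcal D(t)=t^{n+1}\int_{\{x'\in[-2,2]^k\}}\Big(1-\frac{|x''|}t\Big)|D(v^2)|.\tag{5.5}$$

**Step 3: the profile.** Fix $t<\varepsilon$ for which (5.4) holds and $\mathcal D(t)<\infty$. Put $f=t^nv(t)$, so that $f\le C$. For a cube $P\subset V$ of side $t/\varepsilon$, let

$$Z_0=P\times\{|x''|<t\},\qquad Z=P\times\{|x''|<(1-\varepsilon)t\}.$$

Let $c^2$ be the mean of $f^2$ on $Z$, with $c\ge0$. We use three facts:

- $|f-c|\le\varepsilon+\varepsilon^{-1}|f^2-c^2|$;
- $|Z_0\setminus Z|\le N\varepsilon|Z_0|$;
- $1-|x''|/t\ge\varepsilon$ on $Z$.

Together with Poincaré's inequality on $Z$, they give

$$\int_{Z_0}|f-c|\le C\varepsilon|Z_0|+C_\varepsilon\,t\int_Z\Big(1-\frac{|x''|}t\Big)|D(f^2)|.$$

By (5.4), the mean of $f$ on $Z_0$ is $\omega_n^{-1}(1+O(\varepsilon))$. Hence the same estimate holds with $\omega_n^{-1}$ in place of $c$.

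Sum over a grid of such cubes covering $\{|x'|\le1\}$, and divide by $t^n$. This yields

$$\int_{B_1}|v(t)-\bar v(t)|\le C\varepsilon+C_\varepsilon\mathcal D(t).$$

By (5.5), the average $\mathcal A_\delta^\varepsilon$ of the right-hand side is at most $C\varepsilon+C_\varepsilon/\log(\varepsilon/\delta)$. It remains to choose $\delta$ small. ∎

*Proof of Theorem 3.4(iii) for flat $\mu$.* Let $u_1,u_2$ be solutions with trace $\mu$. Fix $\varepsilon$ and $\delta$ as in Lemma 5.1.

Let $y$ satisfy (2.3). By (2.2), the functions

$$\frac{\omega_kr^N}{\mu(B_r(y))}\,u_i(y+rx,rt),\qquad i=1,2,$$

are solutions with parameter $r\kappa$. Their traces converge to $\mathcal H^k\llcorner V$ as $r\to0$. Lemma 5.1 compares both with the same $\bar v$. Thus there is $C_0=C_0(N)$ such that, for $\mu$-a.e. $y$ and all sufficiently small $r$,

$$\mathcal A_{\delta r}^{\varepsilon r}\Big(\int_{B_r(y)}|u_1-u_2|\,dx\Big)\le C_0\,\varepsilon\,\mu(B_r(y)).\tag{5.6}$$

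For fixed $r$, choose a maximal $r/2$-separated family $\{y_l\}$ among the points that satisfy (5.6). The closed set $E_r=\bigcup_l\overline B_{r/2}(y_l)$ contains all these points. Hence $\mu(E_r)\to M$ as $r\to0$.

The balls $B_r(y_l)$ have overlap bounded by $C$, and they cover $(E_r)^t$ for $t\le\varepsilon r$. By (4.2), the mass of $u_i(t)$ outside these balls is at most $M-\mu(E_r)$. Summing (5.6) over $l$, we get

$$\mathcal A_{\delta r}^{\varepsilon r}\big(\|u_1-u_2\|_1\big)\le C\varepsilon M+2\big(M-\mu(E_r)\big).$$

The function $t\mapsto\|u_1(t)-u_2(t)\|_1$ is nonincreasing. Letting $r\to0$ gives $\|u_1(t)-u_2(t)\|_1\le C\varepsilon M$ for every $t>0$. Since $\varepsilon$ is arbitrary, $u_1=u_2$. ∎

### 5.3. Uniqueness on the line and the fundamental solution

*Proof of Theorem 3.4(iii) for $N=1$.* For a regular solution, $U(x,t)=\int_{-\infty}^xu(t)$ solves

$$U_t=a(U_x,U_{xx}),\qquad a(z,q)=\frac{zq}{\sqrt{\kappa^2z^2+q^2}}.$$

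For $z>0$ we have $0\le a_q\le1/\kappa$ and $|a_z|\le1$. So Lemma 2.1 applies to the difference of two such functions, and the supremum of that difference is nonincreasing in time. By approximation, this holds for any two solutions and any $\kappa\ge0$.

Let $u_1,u_2$ have trace $\mu$. By (4.2),

$$U_1(x,s)\le\mu((-\infty,x+s])\le U_2(x+2s,s).$$

Hence $U_1(x,t)\le U_2(x+2s,t)$ for $t>s$. Letting $s\to0$ and exchanging the two solutions gives $U_1=U_2$. ∎

*Proof of Theorem 3.4(iv).* The measure $\delta_0$ is flat, so $\Gamma$ is unique. Let $|x|<t$ and $s=(t-|x|)/2$. The function $\Gamma(s)$ has mass one and is supported in $\overline B_s$. Averaging (3.1) over $B_s$ gives

$$\frac1{\omega_Ns^N}\le\Big(\frac ts\Big)^Ne^{\kappa t}\,\Gamma(x,t),$$

which is the lower bound. For $\kappa=0$, both $\Gamma(t)$ and $\beta_t$ have mass one, so they coincide. ∎

## 6. Large time behaviour

When $\kappa>0$ we may assume $\kappa=1$, by (2.2). A regular solution then satisfies

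$$u_t=\Delta u-\operatorname{div}R,\qquad R=\nabla u-ub=u\,(W-1)\,b.\tag{6.1}$$

By (4.6), $\|R(t)\|_1\le NM/t$. This bound just fails to be integrable in time. The next lemma supplies the missing decay.

**Lemma 6.1.** *Every regular solution with $\kappa=1$ satisfies $\displaystyle\int_1^\infty\|R(t)\|_1\,dt\le CM$.*

*Proof.* Since $\nabla u=up$ and $\nabla_pH=b+Ap$, integration by parts gives

$$\int u\,L\phi=\int u\,(\phi_t-b\cdot\nabla\phi)=\frac d{dt}\int u\,\phi.$$

Let $J(t)=\int u\,(W-1)$. By (4.3) and (4.6),

$$J'=-\int u|X|^2,\qquad0\le J\le\frac{NM}t.$$

The vector $b$ is an eigenvector of $A$, so $\operatorname{div}(|b|^2b)=|b|^2Q+2\,b\cdot Xb$. Therefore

$$\int u|b|^2H=\int|b|^2b\cdot\nabla u=-\int u\operatorname{div}(|b|^2b)\le C\int u|b|^2|X|.$$

As $|b|^2\le H$, the Cauchy–Schwarz inequality yields $\int u|b|^2H\le-CJ'$. Since $W-1\le H$,

$$\|R\|_1^2\le\int u|b|^2(W-1)\cdot\int u\,(W-1)\le-CJJ'.$$

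It follows that

$$\int_T^{2T}\|R\|_1\,dt\le CT^{1/2}J(T)\le CMT^{-1/2}.$$

Sum over $T=2^j$, $j\ge0$. ∎

*Proof of Theorem 3.5(i).* Estimate (3.2) is trivial for $t\le2$. For $t>2$ and a regular solution, (6.1) and Duhamel's formula give

$$u(t)-g_t*u(0)=g_{t-1}*\big(u(1)-u(0)\big)+(g_{t-1}-g_t)*u(0)-\int_1^t\nabla g_{t-\tau}*R(\tau)\,d\tau.$$

We have $u(1)-u(0)=\operatorname{div}\int_0^1ub\,d\tau$, and $\|\nabla g_s\|_1\le Cs^{-1/2}$. So the first two terms have $L^1$ norm at most $CMt^{-1/2}$. The last term has norm at most

$$Ct^{-1/2}\int_1^{t/2}\|R\|_1\,d\tau+C\int_{t/2}^t(t-\tau)^{-1/2}\frac M\tau\,d\tau\le CMt^{-1/2},$$

by Lemma 6.1 and (4.6). For a general solution, (3.2) follows from Lemma 4.2, since $u_n(0)\rightharpoonup\mu$.

To prove uniform convergence, let $u_\lambda(x,t)=\lambda^Nu(\lambda x,\lambda^2t)$. By (3.2), $u_\lambda(t)\to Mg_t$ in $L^1$ as $\lambda\to\infty$, for each $t>0$. For $\lambda\ge1$ and $0<\varepsilon<1$, (3.1) gives

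$$\frac{(1-\varepsilon)^Ne^{-\varepsilon}}{|B_\varepsilon|}\int_{B_\varepsilon(x)}u_\lambda(1-\varepsilon)\ \le\ u_\lambda(x,1)\ \le\ \frac{(1+\varepsilon)^Ne^{\varepsilon}}{|B_\varepsilon|}\int_{B_\varepsilon(x)}u_\lambda(1+\varepsilon).$$

Both averages converge uniformly in $x$ as $\lambda\to\infty$. Letting then $\varepsilon\to0$ shows that $u_\lambda(1)\to Mg_1$ uniformly. ∎

*Proof of Theorem 3.5(ii).* Suppose that $\operatorname{supp}\mu\subset\overline B_R$. Then $u(t)$ is supported in $\overline B_{R+t}$ and bounded by $M/(\omega_Nt^N)$. Hence

$$\|u(t)-M\beta_t\|_1=2\int\big(u(t)-M\beta_t\big)_+\le2M\,\frac{(t+R)^N-t^N}{t^N}.$$

In the general case, approximate $u(1)$ in $L^1$ by compactly supported functions. Then use the contraction property and the fact that $\|\beta_t-\beta_{t-1}\|_1\to0$. ∎

*Proof of Theorem 3.5(iii).* Here constants may depend on $\mu$ and $\varepsilon$.

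**Upper bound.** The function $u(1)$ is bounded and has compact support. It is therefore the $L^1$ limit of regular data $f_j$ with $f_j\le Ce^{-q\cdot x}$ for all $|q|\le1$.

The affine function $\log C-q\cdot x+H(q)t$ solves (4.1). Lemma 2.1, applied to its difference with $\log S_1(t)f_j$, gives in the limit

$$u(x,t)\le Ce^{-q\cdot x+H(q)(t-1)}.$$

This holds a.e., and then everywhere by (4.7). Optimizing over $|q|\le1$ yields $u(x,t)\le Ce^{-tI(x/t)}$.

**Lower bound.** By (5.1) and compactness, $u(z,\varepsilon)\ge c>0$ for all $z\in\operatorname{supp}\mu$. Choose such a $z$ with $|x-z|\le t-\varepsilon$, and apply (4.5) between $(z,\varepsilon)$ and $(x,t)$. The corresponding $\xi$ satisfies $\big||\xi|-|x|/t\big|\le C/t$. Since $I$ is radial and Lipschitz,

$$\log u(x,t)\ge-t\,I(x/t)-\theta t-\frac N\theta\log\frac t\varepsilon-C.$$

The choice $\theta=\sqrt{(\log t)/t}$ proves (3.3).

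For $u=\Gamma$ and $|x|<t$, apply (4.5) between $(x/t,1)$ and $(x,t)$ instead. The starting value satisfies $\Gamma(x/t,1)\ge e^{-1}/\omega_N$ by Theorem 3.4(iv), so the estimate is uniform up to the cone. ∎

**Remark 6.2.** Flatness is used only in Lemma 5.1, where the blow-up of the solution has an explicit profile. We do not know whether uniqueness holds for every finite measure when $N\ge2$, for instance for self-similar fractal measures. Theorems 3.3 and 3.5 apply to every solution and do not depend on the answer.

## References

1. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
2. F. Andreu, V. Caselles, J. M. Mazón, The Cauchy problem for a strongly degenerate quasilinear equation, *J. Eur. Math. Soc.* 7 (2005).
3. F. Andreu, V. Caselles, J. M. Mazón, Some regularity results on the 'relativistic' heat equation, *J. Differential Equations* 245 (2008).
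4. F. Andreu, V. Caselles, J. M. Mazón, S. Moll, Finite propagation speed for limited flux diffusion equations, *Arch. Ration. Mech. Anal.* 182 (2006).
5. F. Andreu, V. Caselles, J. M. Mazón, S. Moll, A diffusion equation in transparent media, *J. Evol. Equ.* 7 (2007).
6. D. G. Aronson, Ph. Bénilan, Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$, *C. R. Acad. Sci. Paris* 288 (1979).
7. G. Auchmuty, D. Bao, Harnack-type inequalities for evolution equations, *Proc. Amer. Math. Soc.* 122 (1994).
8. F. Balducci, F. Oliva, F. Petitta, M. F. Stapenhorst, Existence and regularity of solutions for the elliptic nonlinear transparent media equation, preprint.
9. F. Balducci, S. Segura de León, Stationary equation of the relativistic heat diffusion in transparent media having $L^1$-data, arXiv preprint, 2025.
10. Ph. Bénilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins University Press, 1981.
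11. Y. Brenier, Extended Monge–Kantorovich theory, in *Optimal Transportation and Applications*, Lecture Notes in Math. 1813, Springer, 2003.
12. J. Calvo, J. Campos, V. Caselles, O. Sánchez, J. Soler, Flux-saturated porous media equations and applications, *EMS Surv. Math. Sci.* 2 (2015), 131–218.
13. J. Calvo, J. Campos, V. Caselles, O. Sánchez, J. Soler, Qualitative behavior for flux-saturated mechanisms: traveling waves, waiting time and smoothing effects, arXiv:1402.1679.
14. J. A. Carrillo, V. Caselles, S. Moll, On the relativistic heat equation in one space dimension, arXiv:1211.6313.
15. V. Caselles, Convergence of the 'relativistic' heat equation to the heat equation as $c\to\infty$, *Publ. Mat.* 51 (2007), 121–142.
16. V. Caselles, On the entropy conditions for some flux limited diffusion equations, *J. Differential Equations* 250 (2011).
17. J. R. Esteban, J. L. Vázquez, Régularité des solutions positives de l'équation parabolique $p$-laplacienne, *C. R. Acad. Sci. Paris* 310 (1990).
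18. T. Jeffres, X. Li, Li–Yau and Harnack estimates for nonlinear parabolic equations, arXiv:2610.09009.
19. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, American Mathematical Society, 1968.
20. P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).
21. D. Mihalas, B. Mihalas, *Foundations of Radiation Hydrodynamics*, Oxford University Press, 1984.
22. P. Rosenau, Tempered diffusion: a transport process with propagating front and inertial delay, *Phys. Rev. A* 46 (1992).
23. A. Banerjee, N. Garofalo, H. Mahmoudian, A nonlinear Li–Yau inequality and its consequences, arXiv:2608.28881.
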